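# Proof of the classical eigenstate thermalization ansatz in non-ergodic brickwork circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov and Ilievski proposed, on numerical evidence, that the Fourier coefficients of a local observable along a periodic orbit of length $T$ behave as independent Gaussian variables of size $T^{-1/2}$. We prove this ansatz for two explicit families of deterministic nearest-neighbor circuits with three states per site. One is translationally invariant and has superpolynomially long orbits along an infinite sequence of sizes. The other has exponentially long orbits at every large even size. In both, every orbit fills an exponentially small fraction of phase space. We obtain the joint Gaussian law with a convergence rate, the spectral functions, and the exact asymptotic distance of a subsystem from equilibrium.

---

**Introduction**—Statistical mechanics describes deterministic many-body systems as if they were random. Ergodicity is the traditional justification, but it demands far more than a local measurement can test. For quantum systems, a local substitute is provided by the Eigenstate Thermalization Hypothesis (ETH) [1].

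Orlov and Ilievski [2] formulated a classical counterpart for reversible dynamics on a finite phase space. It asserts that the overlaps of local observables with Koopman eigenfunctions are small, have a smooth frequency-dependent variance, and fluctuate like those of random orbits. This should hold even when no orbit covers an appreciable part of phase space. Their support for it consists of a random-orbit model and simulations of two circuits.

The closest rigorous results concern the size of matrix elements. Ippoliti and Long [3] bounded them in quantum circuits that implement linear feedback shift registers. Tsuji [4] obtained bounds for all eigenstates of related Clifford circuits. Both constructions use site-dependent gates, and the permutation underlying Ref. [3] is ergodic apart from one fixed point. Other works treat completely ergodic automata [5], relaxation in infinite systems [6], macroscopic thermalization [7], and the statistics of orbit periods [8]. To our knowledge, the Gaussian law has not been derived for any local deterministic circuit with long orbits. As we show below, it does not follow from the size of the overlaps.

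In this Letter we prove the whole ansatz, including the zero mode and the independence of distinct modes. We first establish the $T^{-1/2}$ bound at finite size for a large class of circuits. We then identify a mechanism for Gaussianity: the history of a single site contains many independent interleaved sequences. Finally, we verify this mechanism in two models. No average over gates is needed in either.

**Orbits and overlaps**—Let $F$ be a permutation of $X=\mathbb Z_q^L$, and let $A_{\rm mc}$ be the uniform average of an observable $\mathrm A$. On an orbit $\gamma=\{\boldsymbol x_j\}$ of period $T_\gamma$, the ansatz of Ref. [2] concerns the variables $R_k^{(\gamma)}$ defined by

$$
\frac1{T_\gamma}\sum_{j=1}^{T_\gamma}e^{2\pi ijk/T_\gamma}A_{\boldsymbol x_j}=A_{\rm mc}\delta_{k,0}+T_\gamma^{-1/2}R_k^{(\gamma)} .\tag{1}
$$

We write $\mathbb E$ and $\mathbb P$ for a uniformly drawn initial configuration $\boldsymbol x$. This selects $\gamma$ with probability $\nu_\gamma=T_\gamma/|X|$ and fixes its origin. The mean orbit length is $T=\mathbb E[T_\gamma]$.

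Throughout, $\Lambda$ is an interval of $m$ sites. If $p^{(\gamma)}_{\boldsymbol s}$ is the frequency of the subconfiguration $\boldsymbol s\in\mathbb Z_q^\Lambda$ on $\gamma$, the mean distance from equilibrium is

$$
d_\Lambda=\mathbb E\sum_{\boldsymbol s}\big|p^{(\gamma)}_{\boldsymbol s}-q^{-m}\big| .
$$

Let $T_*$ be the order of $F$, so that every $T_\gamma$ divides $T_*$. For $\omega\in(2\pi/T_*)\mathbb Z$, taken modulo $2\pi$, set

$$
R_{\rm A}(\omega)=T_*^{-1/2}\sum_{t=0}^{T_*-1}e^{i\omega t}\big(A_{F^t\boldsymbol x}-A_{\rm mc}\big).\tag{2}
$$

On orbits with $T_\gamma=T_*$ these are exactly the $R_k^{(\gamma)}$. On every orbit, $T_*^{-1/2}R_{\rm A}(0)$ is the deviation of the time average from $A_{\rm mc}$.

**Reduction to the history of one site**—Take $q=3$ and a ring of $L=2n$ sites. The brickwork map $F=F_e\circ F_o$ applies the gates

$$
f_a(x,x')=(\alpha_ax+\beta_ax',\ \eta_ax+\delta_ax')\pmod 3
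$$

to the bonds $(a,a+1)$, first for odd $a$ and then for even $a$. Put $D_a=\beta_a\eta_a-\alpha_a\delta_a$. We call the circuit *admissible* if

$$
\beta_a\eta_aD_a\neq0,\qquad f_{a+n}=f_a,\qquad \prod_{a=1}^n\eta_a/\beta_a=-1 .\tag{3}
$$

The first condition makes the gates invertible in both the time and space directions, as in dual-unitary circuits [9].

Let $x_a(\tau)$ be the value at site $a$ after $\tau\in\mathbb Z$ layers. Let $w$ be the shift $\tau\to\tau+1$, so that $z=w^2$ is one time step. Split $x_a=r_a+l_a$, with $r_a$ supported on odd $a+\tau$ and $l_a$ on even $a+\tau$. The gate equations are $wl_a=\alpha_ar_a+\beta_al_{a+1}$ and $wr_{a+1}=\eta_ar_a+\delta_al_{a+1}$. Equivalently,

$$
\begin{pmatrix}r_{a+1}\\ l_{a+1}\end{pmatrix}=N_a\begin{pmatrix}r_a\\ l_a\end{pmatrix},\qquad 
N_a=\frac1{\beta_a}\begin{pmatrix}D_aw^{-1}&\delta_a\\-\alpha_a&w\end{pmatrix}.\tag{4}
$$

The history $h(\tau)=x_a(\tau)$ of one site therefore determines the whole trajectory. Its only constraint is that $N^2$ fix $(r_a,l_a)$, where $N=N_{a+n-1}\cdots N_a$.

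Since $\det N_a=\eta_a/\beta_a$, we have $\det N=-1$. The Cayley–Hamilton theorem gives $N^2-1=(\operatorname{tr}N)N$, so the constraint is that $\operatorname{tr}N$ annihilate $r_a$ and $l_a$. Off-diagonal entries enter the trace in pairs, and hence

$$
\operatorname{tr}N=\pm w^{-n}P(w^2).
$$

Here $P$ is monic of degree $n$, independent of $a$, and $P(0)=\prod_{a=1}^nD_a\ne0$. Thus, for every site, $\boldsymbol x\mapsto h$ is a linear bijection from $X$ onto the solutions of

$$
P(w^2)\,h=0.\tag{5}
$$

We draw three consequences. First, $T_*$ is the order of $z$ modulo $P(z)$. It is less than $3^n$, so **every orbit has $\nu_\gamma<3^{-L/2}$**.

Second, $h(0),\dots,h(L-1)$ are independent and uniform. For a Laurent polynomial $g(w)$ over $\mathbb F_3$, define $\chi[g]=\exp[2\pi i\,(gh)(0)/3]$. Then

$$
\mathbb E\,\chi[g]=\begin{cases}1,&P(w^2)\mid g,\\0,&\text{otherwise.}\end{cases}\tag{6}
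$$

Third, let $h$ be the history of the leftmost site of $\Lambda$. By Eq. (4), for each nonzero $\boldsymbol b\in\mathbb Z_3^\Lambda$,

$$
\exp\big(2\pi i\,\boldsymbol b\cdot F^t\boldsymbol x/3\big)=\chi[z^tg_{\boldsymbol b}].\tag{7}
$$

The Laurent polynomial $g_{\boldsymbol b}$ is nonzero, has exponents in $[1-m,m-1]$, and depends only on the gates inside $\Lambda$.

**Orbit thermalization**—We begin with a bound that needs no further assumption, and then turn to the full distribution.

*Mean distance.*

**Theorem 1.** *In every admissible circuit, and for every interval $\Lambda$,*

$$
d_\Lambda\le q^{|\Lambda|}\,T_*^{-1/2}\le q^{|\Lambda|}\,T^{-1/2}.\tag{8}
$$

*Proof.* Let $t_{\boldsymbol b}$ be the least $t>0$ with $P(z)\mid(z^t-1)g_{\boldsymbol b}$. By Eq. (6), the time average of the character (7) has mean square modulus $1/t_{\boldsymbol b}$.

Either the even or the odd part of $g_{\boldsymbol b}$ is nonzero. Up to a power of $w$, it is a polynomial $g^*(z)$ of degree below $m$ with $g^*(0)\neq0$, and $P\mid(z^{t_{\boldsymbol b}}-1)g^*$. The order $o$ of $z$ modulo $g^*$ is at most $3^{m-1}$. Both $g^*$ and $z^{t_{\boldsymbol b}}-1$ divide $z^{ot_{\boldsymbol b}}-1$. Hence $P$ divides $(z^{ot_{\boldsymbol b}}-1)^3=z^{3ot_{\boldsymbol b}}-1$, which gives $T_*\le3^mt_{\boldsymbol b}$.

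The Cauchy–Schwarz inequality and Parseval's identity now yield $d_\Lambda^2\le\sum_{\boldsymbol b\neq0}1/t_{\boldsymbol b}\le9^m/T_*$. ∎

The bound in terms of $T$ survives a nonlinear coupling. Give each site a second variable $y\in\mathbb Z_3$, so that $q=9$. Let the gate act on $(x,x')$ as before and send $(y,y')$ to $f_a(y,y')+\varphi_a(x,x')$, with arbitrary functions $\varphi_a$.

After $T_*$ steps, with $T_*$ the order of the uncoupled circuit, $\boldsymbol x$ returns and $\boldsymbol y$ is shifted by a function of $\boldsymbol x$. Thus $T\le3T_*$. For a character with $y$-part $\boldsymbol b\ne0$, averaging over $\boldsymbol y$ removes all autocorrelations except those at multiples of $t_{\boldsymbol b}$. Its time average therefore has mean square modulus at most $1/t_{\boldsymbol b}$. Characters of $\boldsymbol x$ alone behave as before. Summing gives $d_\Lambda^2\le27^m/T_*\le81^m/T$, which is again $d_\Lambda\le q^{|\Lambda|}T^{-1/2}$.

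*Interleaved histories.* Return to $q=3$, fix $m$, and suppose that

$$
P(z)=Q(z^M)\,S(z),\qquad M>2m,\tag{9}
$$

with coprime factors and $\deg Q\ge1$. Let $T_Q$ be the order of $v$ modulo $Q(v)$, and define

$$
\mathcal D=\{(t,t')\in\mathbb Z_{T_*}^2:\ t\ne t',\ \ t\equiv t'\ \mathrm{mod}\ MT_Q\}.
$$

Let $\mathcal G$ be the set of nonzero polynomials in $w$ of degree below $2m$ whose lowest exponent is $0$ or $1$. Each $g_{\boldsymbol b}$ is uniquely of the form $z^{s_{\boldsymbol b}}g$ with $g\in\mathcal G$, and $|s_{\boldsymbol b}|\le m/2$.

We impose three conditions, for every $g\in\mathcal G$ and some $K\geq 1$.

- **(a)** No power of $v$ equals $-1$ modulo $Q(v)$.
- **(b)** At most $K(T_*/M)^2$ quadruples $(u_i)\in\mathbb Z_{T_*/M}^4$ satisfy $P(z)\mid(z^{Mu_1}+z^{Mu_2}-z^{Mu_3}-z^{Mu_4})g$.
- **(c)** If $\mathcal D$ is nonempty, then $\deg S\ge M$ and $z^t-z^{t'}$ is coprime to $S$ for all $(t,t')\in\mathcal D$. Moreover, at most $2T_*^2/M$ choices of $(t,t'),(s,s')\in\mathcal D$ satisfy $S(z)\mid(z^t-z^{t'}-z^s+z^{s'})g$.

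These conditions involve at most four times, yet they determine the entire limiting distribution. We measure convergence in the Wasserstein distance $d_{\rm W}$, the largest difference between expectations of a 1-Lipschitz function.

**Theorem 2.** *Let an admissible circuit satisfy Eq. (9) and (a)–(c), and consider real observables supported in $\Lambda$.*

*(i) Almost all orbits have the full period: $\mathbb P(T_\gamma\neq T_*)\le L\,3^{-2M/3}$.*

*(ii) The connected correlation $C_{\rm AB}(t)=\mathbb E[A_{F^t\boldsymbol x}B_{\boldsymbol x}]-A_{\rm mc}B_{\rm mc}$ depends, for $|t|\le m$, on no gates outside $\Lambda$. The covariance of the overlaps is exactly*

$$
\mathbb E\big[R_{\rm A}(\omega)\overline{R_{\rm B}(\omega')}\big]=\delta_{\omega,\omega'}F_{\rm AB}(\omega),\qquad F_{\rm AB}(\omega)=\sum_{|t|\le m}e^{i\omega t}C_{\rm AB}(t).\tag{10}
$$

*(iii) Let $W=\operatorname{Re}\sum_{j=1}^Jc_jR_{{\rm A}_j}(\omega_j)$, with $|c_j|\le1$, $|{\rm A}_j|\le1$ and arbitrary frequencies, zero included. Then*

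$$
d_{\rm W}\big(W,\ \mathcal N(0,\mathbb EW^2)\big)\le C\sqrt{K/M},\tag{11}
$$

*where $C$ depends only on $m$ and $J$.*

*Proof.* By the Chinese remainder theorem, $h=h'+h''$, where $h'$ and $h''$ are independent uniform solutions of $Q(w^{2M})h'=0$ and $S(w^2)h''=0$. The first recurrence links only times that agree modulo $2M$. The restrictions of $h'$ to the $2M$ residue classes are therefore independent, however long the period is.

*Step 1: absence of resonances.* We claim that for $g,g'\in\mathcal G$,

$$
Q(z^M)\mid z^tg-z^{t'}g'\quad\Longleftrightarrow\quad g=g'\ \text{ and }\ t\equiv t'\ \mathrm{mod}\ MT_Q.\tag{12}
$$

The ring $\mathbb F_3[w]/Q(w^{2M})$ has the basis $1,w,\dots,w^{2M-1}$ over $\mathbb F_3[v]/Q(v)$, where $v=w^{2M}$. The nonzero coordinates of $z^tg$ sit at its exponents modulo $2M$. In particular, $Q(z^M)\nmid z^tg$.

These exponents lie in an arc shorter than half of the circle $\mathbb Z_{2M}$, so their set determines where the arc starts. Equality of $z^tg$ and $z^{t'}g'$ in the ring thus forces $g$ and $g'$ to have the same lowest exponent, and $t-t'=Mu$ for an integer $u$. Comparing coordinates gives $v^u=\pm1$ and $g'=\pm g$, with the same sign. Condition (a) excludes the minus sign. The converse is immediate.

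*Step 2: periods.* If $T_\gamma\neq T_*$, then $z^th'=h'$ and $z^th''=h''$ for $t=T_*/r$, where $r$ is one of the at most $L$ primes dividing $T_*$.

If $MT_Q\mid t$, condition (c) forces $h''=0$, which has probability at most $3^{-2M}$. Otherwise, by Eq. (12), each linear form $h'(\rho+2t)-h'(\rho)$ with $0\le\rho<2M$ is nonzero. It involves only the residue classes of $\rho$ and $\rho+2t$. We can select at least $2M/3$ of these forms with disjoint classes. They vanish independently, each with probability $1/3$. This proves (i).

*Step 3: covariance.* For $g\in\mathcal G$ define

$$
Z_g(\omega)=T_*^{-1/2}\sum_{t\in\mathbb Z_{T_*}}e^{i\omega t}\chi[z^tg].
$$

By Eqs. (6) and (12) and the first part of (c), the variables $\chi[z^tg]$ are orthonormal. Hence so are the $Z_g(\omega)$.

Expand ${\rm A}-A_{\rm mc}$ and ${\rm B}-B_{\rm mc}$ in the characters (7), with coefficients $\hat A_{\boldsymbol b}$ and $\hat B_{\boldsymbol b'}$. The character $\boldsymbol b$ contributes $\hat A_{\boldsymbol b}e^{-i\omega s_{\boldsymbol b}}Z_g(\omega)$ to $R_{\rm A}(\omega)$. A pair $\boldsymbol b,\boldsymbol b'$ contributes to $C_{\rm AB}(t)$ only if it shares the same $g$ and $t\equiv s_{\boldsymbol b'}-s_{\boldsymbol b}$ modulo $T_*$. Its contribution is then $\hat A_{\boldsymbol b}\overline{\hat B_{\boldsymbol b'}}$. Comparing the two expansions proves (ii).

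*Step 4: blocks.* From now on, $C$ denotes constants depending only on $m$ and $J$. Write $W=\sum c_{g,\omega}Z_g(\omega)$. The sum has at most $C$ terms, and its coefficients are bounded and obey $c_{-g,-\omega}=\overline{c_{g,\omega}}$. It suffices to treat the normalization $\mathbb EW^2=\sum|c_{g,\omega}|^2=1$.

Split $W=\sum_{j\in\mathbb Z_M}Y_j$, where the real variable $Y_j$ collects the times $t\equiv j$ modulo $M$. Conditionally on $h''$, it has mean zero and depends only on the classes $2j,\dots,2j+2m-1$ of $h'$. It is therefore conditionally independent of the family of blocks at cyclic distance $m$ or more.

Orthonormality gives $\mathbb EY_j^2\le C/M$. Expanding the fourth power for a single pair $(g,\omega)$, and using Eq. (6), condition (b) and Minkowski's inequality, gives $\mathbb EY_j^4\le CK/M^2$. With the Cauchy–Schwarz inequality,

$$
\sum_j\mathbb EY_j^4\le CK/M,\qquad\sum_j\mathbb E|Y_j|^3\le C\sqrt{K/M}.\tag{13}
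$$

*Step 5: conditional variance.* Let $\sigma^2=\mathbb E[W^2\mid h'']$. By Eq. (12), only terms with equal $g$ and $t\equiv t'$ modulo $MT_Q$ contribute. Those with $t=t'$ add up to $1$. The remainder is a bounded linear combination of sums

$$
T_*^{-1}\sum_{(t,t')\in\mathcal D}e^{i\omega t-i\omega't'}\chi''[(z^t-z^{t'})g],
$$

where $\chi''$ is evaluated on $h''$. By (c), each sum has mean square modulus at most $2/M$. Thus

$$
\mathbb E(\sigma^2-1)^2\le C/M.\tag{14}
$$

*Step 6: normal approximation.* We use a standard consequence of Stein's method [10]. Suppose real centered variables $Y_j$ have finite fourth moments, and each is independent of the family outside a neighborhood of at most $\Delta$ indices. If their sum has variance $\sigma^2>0$, then

$$
d_{\rm W}\Big(\sum_jY_j,\ \mathcal N(0,\sigma^2)\Big)\le C_\Delta\Big[\sigma^{-2}\sum_j\mathbb E|Y_j|^3+\sigma^{-1}\Big(\sum_j\mathbb EY_j^4\Big)^{1/2}\Big].
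$$

Apply this conditionally on $h''$, with $\Delta=2m$, whenever $\sigma^2\ge1/2$. Replacing $\mathcal N(0,\sigma^2)$ by $\mathcal N(0,1)$ costs at most $|\sigma^2-1|$.

By Eq. (14), the event $\sigma^2<1/2$ has probability at most $C/M$. On it, the conditional law of $W$ is within distance $2$ of $\mathcal N(0,1)$. Averaging over $h''$, with Jensen's inequality and Eqs. (13) and (14), proves (iii). ∎

*Thermodynamic limit.* Consider a sequence of such circuits with $K/M\to0$ and $M/\ln L\to\infty$. We keep the gates inside $\Lambda$ fixed. They take finitely many values, so any sequence splits into finitely many subsequences of this kind.

By Eq. (11) and the Cramér–Wold theorem, any finite set of overlaps becomes jointly Gaussian, uniformly in the frequencies. By Eq. (10), modes with $\omega'\ne\pm\omega$ become independent, even when they are adjacent. The limit is real for $\omega=0,\pi$ and circularly symmetric otherwise.

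By (i), the same statements hold for the $R_k^{(\gamma)}$ of Eq. (1), and $T/T_*\to1$. Orbits with $T_\gamma\neq T_*$ also drop out of frequency-window averages. Indeed, Parseval's identity bounds the mean of $|R_k^{(\gamma)}|^2$ over any nonempty window by $C/\delta\omega$. The window-averaged second moment therefore tends to the smooth function $F_{\rm A}\equiv F_{\rm AA}$ when $L\to\infty$ and then $\delta\omega\to0$. This is the ansatz of Ref. [2].

The function $F_{\rm A}$ need not be flat. If $\rm A$ is the sum of $\cos(2\pi x_a/3)$ and its one-step evolution, then $F_{\rm A}(\omega)=1+\cos\omega$.

*Subsystem statistics.* Let $R_{\boldsymbol s}$ and $F_{\boldsymbol s}$ refer to the indicator of the subconfiguration $\boldsymbol s$. Then $T_*^{1/2}d_\Lambda=\sum_{\boldsymbol s}\mathbb E|R_{\boldsymbol s}(0)|$. The $G$-function of Ref. [2] is the limiting window average of $\sum_{\boldsymbol s}\mathbb E|R_{\boldsymbol s}(\omega)|$. Second moments are bounded, so first absolute moments converge to their Gaussian values:

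$$
\lim_{L\to\infty}T^{1/2}d_\Lambda=\sqrt{\frac2\pi}\sum_{\boldsymbol s}\sqrt{F_{\boldsymbol s}(0)},\qquad 
G_\Lambda(\omega)=\frac{\sqrt\pi}2\sum_{\boldsymbol s}\sqrt{F_{\boldsymbol s}(\omega)}.\tag{15}
$$

For two neighboring sites, the $g_{\boldsymbol b}$ are combinations of two consecutive powers of $w$. No two of them differ by a power of $z$, so $F_{\boldsymbol s}=8/81$. Hence $G_\Lambda=\sqrt{2\pi}$ and $d_\Lambda\sim4/\sqrt{\pi T}$. The latter is the random-orbit value of Ref. [2], including its prefactor.

**Explicit models**—It remains to construct circuits that obey (a)–(c). Both constructions use polynomials whose roots come in inverse pairs, together with the following fact. If nonzero elements of a field satisfy $y_1+y_2=y_3+y_4$ and $y_1^{-1}+y_2^{-1}=y_3^{-1}+y_4^{-1}$, then

$$
\{y_1,y_2\}=\{y_3,y_4\}\qquad\text{or}\qquad y_1+y_2=y_3+y_4=0.\tag{16}
$$

Indeed, if the sums are nonzero, dividing the two equations gives $y_1y_2=y_3y_4$.

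*Model A* uses the gate $f(x,x')=(x+x',\,x'-x)$ on every bond:

$$
\begin{array}{ccc}00\to00&01\to11&02\to22\\10\to12&11\to20&12\to01\\20\to21&21\to02&22\to10\end{array}
$$

It is admissible for all odd $n$, so Theorem 1 applies whenever $L\equiv2$ modulo $4$. For the Gaussian law we take $L=2\cdot5^\kappa3^{\kappa'}$ with $2\kappa\le\kappa'\le3\kappa$. Gates of this type and the arithmetic of their recurrence times were studied in Refs. [11].

*Model B* has site-dependent gates, specified below, and exists for every large even $L$.

**Theorem 3.** *For each fixed $m$ and all large sizes, both models satisfy the hypotheses of Theorem 2 with $K/M=O(L^{-1/5})$. The ansatz and Eq. (15) therefore hold for intervals anywhere on the ring, with error $O(L^{-1/10})$ in Eq. (11). For some $c>0$, the mean orbit lengths obey*

$$
T\ge e^{c\ln^2L}\quad\text{(Model A)},\qquad T=3^{L/4-o(L)}\quad\text{(Model B)}.\tag{17}
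$$

*Proof for Model A.* Put $\ell=5^\kappa$ and $M=3^{\kappa'}$. The eigenvalues of $N_a$ are $\xi$ and $-1/\xi$, where $\xi-\xi^{-1}=w+w^{-1}$. For odd $n$, the polynomial $P=P_n$ is therefore given by $w^{-n}P_n(w^2)=\xi^n-\xi^{-n}$.

Cubing in characteristic three gives $P_{3n}(z)=P_n(z^3)$, the familiar self-similarity of additive automata [12]. Thus Eq. (9) holds with $Q=P_\ell$ and $S=1$. Here $T_*=MT_Q$, so $\mathcal D$ is empty and (c) holds.

The zeros of $Q(w^2)$ include all solutions of

$$
w+w^{-1}=\zeta-\zeta^{-1},\qquad\zeta^\ell=1.\tag{18}
$$

Since $\ell$ is odd, the right sides are distinct and the discriminants $\zeta^{-2}(\zeta^4+1)$ are nonzero. Equation (18) thus supplies all $2\ell$ zeros. Consequently $Q$ has simple roots $v=w^2$, and they come in inverse pairs.

The number $3$ is a primitive root modulo every power of $5$. The $\zeta$ therefore form $\kappa+1$ orbits under cubing, and the roots $v$ form at most $\kappa+1$ classes under cubing and inversion. Roots in one class have the same order, and $T_Q$ is the least common multiple of these orders.

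To verify (a), note that $\zeta=1$ gives the root $v=-1$. If $\zeta$ has order $5$, then $s=\zeta^2+\zeta^{-2}$ obeys $s^2+s=1$, and $v+v^{-1}=s-1$. Squaring gives $v^2+v^{-2}=0$, so this root has order $8$. The equation $v^u=-1$ requires odd $u$ at the first root and even $u$ at the second. It cannot hold modulo $Q$.

To verify (b), compare coordinates as in Step 1. The relation in (b) implies $v^{u_1}+v^{u_2}=v^{u_3}+v^{u_4}$ at every root of $Q$. For each class of roots, Eq. (16) leaves three alternatives. Each alternative fixes two of the $u_i$ in terms of the other two, modulo the order of that class.

Choose one alternative per class. Every prime power exactly dividing $T_Q$ divides the order of some class. By the Chinese remainder theorem, at most $T_Q^2$ quadruples remain. Hence (b) holds with $K=3^{\kappa+1}$. Since $L\le2\cdot135^\kappa$, we get $K/M\le3^{1-\kappa}=O(L^{-1/5})$.

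For the orbit length we adapt a counting argument of Voloch [13]. Let $\zeta$ have order $\ell$, so that its degree over $\mathbb F_3$ is $4\ell/5$, and let $w_1$ solve Eq. (18). For every $j$ coprime to $5$, repeated cubing produces a power $w_j$ of $w_1$ with $w_j+w_j^{-1}=\zeta^j-\zeta^{-j}$.

Let $I$ be the set of positive integers $j\le\sqrt\ell$ coprime to $15$, and put $H=\lfloor\frac15\log_2\ell\rfloor$. We claim that, for large $\ell$, the products of the $w_j$ over the $H$-element subsets of $I$ are distinct.

Otherwise $\prod_{j\in\mathcal J}w_j^{\pm1}=1$ for some signs and some nonempty $\mathcal J\subset I$ with $|\mathcal J|\le2H$. Consider

$$
\Phi=\prod_{\epsilon\in\{\pm1\}^{\mathcal J}}\Big(1-\prod_{j\in\mathcal J}y_j^{\epsilon_j}\Big).
$$

This expression is invariant under each inversion $y_j\to y_j^{-1}$. It is therefore a polynomial in the $y_j+y_j^{-1}$, of degree at most $2^{2H}$ in each.

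Substitute $y_j+y_j^{-1}=\xi^j-\xi^{-j}$, with $\xi$ an indeterminate. The result is a Laurent polynomial over $\mathbb F_3$ that vanishes at $\zeta$. Its exponents are bounded in modulus by $2H\ell^{9/10}=o(\ell)$, so it vanishes identically.

It follows that $\prod_j y_j^{\epsilon_j}=1$ for some signs, in the algebraic closure of $\mathbb F_3(\xi)$. Now $y_j$ generates the extension obtained by adjoining $\sqrt{\xi^{4j}+1}$, and for the largest $j\in\mathcal J$ it lies in the field generated by the others. Then $\xi^{4j}+1$ must be a square in $\mathbb F_3(\xi)$ times a product of polynomials $\xi^{4j'}+1$ with $j'<j$. This is impossible: a primitive $8j$-th root of unity is a simple zero of $\xi^{4j}+1$ and a zero of none of the others.

The claim follows, and with it

$$
2T_Q\ge\operatorname{ord}(w_1)\ge\binom{|I|}{H}\ge\big(|I|/H\big)^H\ge e^{c'\ln^2\ell}.
$$

Since $\ln\ell$ is comparable to $\ln L$, this proves Eq. (17) for Model A. ∎

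*Proof for Model B.* Any polynomial $P=z^n+c_1z^{n-1}+\dots+c_n$ with $c_n\ne0$ can be programmed into an admissible circuit, much as in the shift-register circuits of Refs. [3,4]. Take

$$
\begin{aligned}
f_a(x,x')&=(c_ax+x',\ x),\qquad 1\le a<n,\\
f_n(x,x')&=\big((1+c_n)x+x',\ -x-x'\big),
\end{aligned}\tag{19}
$$

and $f_{a+n}=f_a$. Then Eq. (3) holds, and

$$
N_{n-1}\cdots N_1=\begin{pmatrix}w^{1-n}&0\\-\sum_{a<n}c_aw^{n-2a}&w^{n-1}\end{pmatrix},\qquad N_n=\begin{pmatrix}c_nw^{-1}&-1\\-1-c_n&w\end{pmatrix}.
$$

The trace of the product is $w^{-n}P(w^2)$, as required.

To choose $P$, take an odd prime $p$ between $\frac14\log_3n$ and $\frac12\log_3n$. It exists for large $n$ by Bertrand's postulate. Put $M=(3^p-1)/2$. This number is odd, and Fermat's little theorem gives $M\equiv1$ modulo $2p$.

Choose $1\le e\le2p$ with $e\equiv n$ modulo $2p$. Then $\mu=(n-eM)/2$ is a multiple of $p$, so $M$ divides $T_\theta=3^\mu-1$. Also $\mu=n/2-O(\sqrt n\ln n)$.

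Let $\theta$ generate $\mathbb F_{3^\mu}^\times$. The elements $\theta$ and $\theta^{-1}$ are not conjugate, since $0<3^j+1<T_\theta$ for $0\le j<\mu$. Model B is the circuit (19) with

$$
P(z)=(z^M-1)^e\,S(z),
$$

where $S$ is the product of the minimal polynomials of $\theta$ and $\theta^{-1}$. The degree is $eM+2\mu=n$, and the factors are coprime because $\theta^M\neq1$.

Here $Q=(v-1)^e$, so (a) follows by evaluating at $v=1$. The order $T_Q$ is the least power of $3$ not below $e$. Thus $T_Q<6p$ and $T_*=T_QT_\theta=3^{L/4-o(L)}$.

A nonzero even or odd part of $g\in\mathcal G$ has degree below $m<\mu$ in $z$, so it does not vanish at $\theta^{\pm1}$. We may therefore cancel $g$ when evaluating the relations in (b) and (c) at these two points.

In (b), Eq. (16) with $y_i=\theta^{Mu_i}$ leaves at most $3(T_\theta/M)^2$ quadruples modulo $T_\theta/M$. Each has $T_Q^4$ lifts. We may thus take $K=3T_Q^2$, and $K/M=O(L^{-1/4}\ln^2L)$.

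In (c), we have $\deg S=2\mu\ge M$. A pair $(t,t')\in\mathcal D$ agrees modulo $T_Q$, so it differs modulo $T_\theta$. Hence $\theta^t\ne\theta^{t'}$, which gives the coprimality.

By Eq. (16), the relation in (c) then forces $\{\theta^s,-\theta^{s'}\}=\{\theta^t,-\theta^{t'}\}$. This leaves at most two choices of $(s,s')$ modulo $T_\theta$, and $T_Q$ choices of their common residue modulo $T_Q$. Since $|\mathcal D|\le T_*^2/(MT_Q)$, the total is at most $2T_*^2/M$. ∎

*Failure of Gaussianity without interleaving.* Some hypothesis beyond admissibility is necessary. Take $P$ primitive in Eq. (19), with root $\theta$. Then $x_a(2t)=\operatorname{Tr}(y\theta^t)$ with $y$ uniform in $\mathbb F_{3^n}$. Theorem 1 holds, and the observable $e^{2\pi ix_a/3}$ has exactly white-noise correlations over the whole period $3^n-1$.

For $y\neq0$, however, its overlaps are normalized Gauss sums [14]. They satisfy $|R(\omega)|=(1-3^{-n})^{-1/2}$ for every $\omega\ne0$, and $R(0)=-T_*^{-1/2}$. Long orbits, small overlaps and a smooth spectral function together do not imply Gaussian statistics.

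**Conclusion**—We have proved the classical eigenstate thermalization ansatz in local deterministic circuits that are far from ergodic. The result fixes the limiting joint distribution of the overlaps, and with it the exact prefactor of the $T^{-1/2}$ law. The distance from equilibrium decays faster than any power of $L$ in the translationally invariant model, and exponentially in the other. Both rates exceed the algebraic decay that Ref. [2] attributes to typicality.

Several questions remain open. The Gaussian law was derived for linear gates and does not cover the two nonlinear rules simulated in Ref. [2]. Only the $T^{-1/2}$ bound was extended to nonlinear circuits, and only for one-way couplings. Our statements concern orbits weighted by their length, as in the original ansatz, and exceptional orbits such as the fixed point $\boldsymbol x=0$ do exist. Finally, we have not proved exponentially long orbits for a translationally invariant gate. For linear gates this leads to the problem of bounding the multiplicative orders of points on curves over finite fields [13].
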